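\documentclass{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\e{\varepsilon}
\def\rr{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\dist{{\rm dist}}
\numberwithin{equation}{section}

\title{Non-existence of the surface energy and of the Wulff shape\\ for finite-range pair interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract.}
We give a negative answer to the question whether the ground-state energy of $N$ identical particles with a finite-range pair interaction always has an expansion into a bulk term and a surface term. In every dimension $d\ge2$ we construct a translation-invariant lattice gas whose correction to the bulk energy is of exact order $N^{(d-1)/d}$, with a coefficient that oscillates with $\log N$. Its ground states have no limit shape. The oscillation of the energy is also obtained for a radial potential of sticky type in $\rr^d$. The main tool is a set of local rules which confines the height of a cluster to a sparse set of scales, and which withstands a number of violations proportional to the surface.

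\section{Introduction}

This paper concerns the ground states of many identical particles interacting in pairs; that is, the minimum problems
\begin{equation}\label{EN}
E(N)=\min\Big\{\sum_{\{p,p'\}\subset X}J(p-p')\ :\ \#X=N\Big\},
\end{equation}
where $J$ is even and has finite range. Either $X\subset\ZZ^d$ (a {\em lattice gas}), or $X\subset\rr^d$ and $J(v)=V(|v|)$ is radial. For stable interactions the bulk energy $e_\infty=\lim E(N)/N$ exists by subadditivity (see the review by Blanc and Lewin \cite{BL}). The next term is traditionally attributed to the boundary of the cluster. If $J=-1$ on nearest neighbours of $\ZZ^d$ and $J=0$ otherwise, the energy of $X$ is $-dN$ plus half the number of edges leaving $X$, and cubes are optimal. In general one expects that a surface tension can be assigned to each direction, that minimizers approach the corresponding Wulff shape, and that
\begin{equation}\label{expansion}
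E(N)=e_\infty N+\gamma N^{\frac{d-1}d}+o\big(N^{\frac{d-1}d}\big)
\end{equation}
for some constant $\gamma$.

This picture has been confirmed under various assumptions. For sticky discs \eqref{expansion} follows from the work of Harborth \cite{Har} and of Heitmann and Radin \cite{HR}, and the limit shape was found by Au Yeung, Friesecke and Schmidt \cite{AFS}. Attractive lattice interactions, and some signed ones, are treated in \cite{BE,DP,CKL}. Braides and Cicalese \cite{BC} obtain a limit surface energy for coercive lattice systems with finitely many periodic ground states. Without a reference lattice, limit surface energies have been derived by Friedrich, Kreutz and Schmidt \cite{FKS} for sticky discs, and recently by Kreutz and Ziereis \cite{KZ} for a class of rigid interactions in any dimension. All these results rely on a description of the bulk ground states. To our knowledge it has remained open whether \eqref{expansion} holds, as the existence of $e_\infty$ does, for all stable finite-range interactions. For sticky spheres in $\rr^3$, which have infinitely many optimal stackings, the question is raised by Bezdek and Khan \cite[Section 4]{BKh}.

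\medskip
We prove that \eqref{expansion} is false in general. For every $d\ge 2$ we exhibit a finite-range lattice gas such that
\begin{equation}\label{osc}
0<\liminf_{N\to\infty}\frac{E(N)-e_\infty N}{N^{(d-1)/d}}<\limsup_{N\to\infty}\frac{E(N)-e_\infty N}{N^{(d-1)/d}}<+\infty,
\end{equation}
and such that no sequence of minimizers has a limit shape. We also exhibit a radial potential in $\rr^d$ satisfying \eqref{osc}. Note that there is no container in \eqref{EN}, so that these oscillations are unrelated to the lattice-point effects which occur for prescribed domains (see \cite{Ros}).

The interaction forces a cluster to consist of horizontal layers, each twice as thick as the one below it. Only every sixth layer may be the last one, so that the binary logarithm of the height should belong to $6\ZZ+[0,1]$. Producing hierarchies by local rules goes back to Robinson \cite{Rob}, and turning tiling rules into interactions to Radin \cite{Rad}. Chazottes and Hochman \cite{CH} used such hierarchies to show that Gibbs states need not converge as the temperature tends to zero. The difficulty in our problem is quantitative: a planar cluster of diameter $L$ may violate the rules at $o(L)$ sites, placed in the most favourable way, with no effect on \eqref{expansion}. By comparison, the robust constructions of G\'acs \cite{Gac} and of Durand, Romashchenko and Shen \cite{DRS} are designed for sparse random errors, and the weighted tilings of Aharonov and Irani \cite{AI} withstand a number of arbitrary errors of order $L^{1/4}$. We reach the order $L$ by measuring lengths with thick bundles of coloured wires. When a bundle has to be reused at a larger scale its wires are not erased, but permuted at bounded speed. As a consequence, $D$ violations alter a measured length by $O(D)$ only.

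\smallskip
The results are stated in Section \ref{setting}. In Section \ref{model} we introduce an auxiliary model with finitely many states per site. Section \ref{rigidity} contains the central estimate (Theorem \ref{heights}), which bounds the deviation of the heights from the admissible ones linearly in the number of violations. In Section \ref{minima} it is combined with an isoperimetric inequality. Finally, in Section \ref{identical} we encode the states in the positions of identical particles and conclude the proofs.

\section{Notation, main results and comments}\label{setting}

We write $\ZZ_n=\ZZ/n\ZZ$, and ${\bf e}_1,\dots,{\bf e}_d$ for the canonical basis. Intervals of abscissas or of rows are intervals of integers. The letter $C$ and the symbol $O(\cdot)$ refer to absolute constants, whose values may change from line to line. In particular they never depend on the parameter $\lambda$ introduced below. With $E(N)$ as in \eqref{EN}, we set $S(N)=E(N)-e_\infty N$.

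\begin{theorem}[lattice gases]\label{main-lattice}
For every $d\ge2$ there exists an even, finitely supported function $J:\ZZ^d\setminus\{0\}\to\rr$ for which \eqref{osc} holds. Moreover, there is no choice of minimizers $X_N$ and of $\tau_N\in\rr^d$ such that the measures
\begin{equation}\label{muN}
\mu_N=\frac1N\sum_{p\in X_N}\delta_{(p-\tau_N)/N^{1/d}}
\end{equation}
converge weakly to a probability measure as $N\to\infty$.
\end{theorem}

\begin{theorem}[radial potentials]\label{main-radial}
For every $d\ge2$ there exist $r_0>0$ and a lower-semicontinuous potential $V:[0,+\infty)\to\rr\cup\{+\infty\}$ such that \eqref{osc} holds for $J(v)=V(|v|)$ in $\rr^d$. The potential vanishes on $[r_0,+\infty)$, and equals $+\infty$ on $[0,r_0)$ except at finitely many points.
\end{theorem}

\begin{remark}[the oscillation is not an effect of parity]
The function $S$ is subadditive and at most of order $N^{(d-1)/d}$. Hence, if $N_k$ is increasing, $N_{k+1}/N_k\to1$ and $N_k\le N<N_{k+1}$, then
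$$S(N_{k+1})-o(N^{\frac{d-1}d})\le S(N)\le S(N_k)+o(N^{\frac{d-1}d}).$$
Thus \eqref{osc} persists along every such sequence; e.g., along arithmetic progressions or $d$-th powers.
\end{remark}

\begin{remark}[scope of the results]
The interactions are specially designed, and the relative gap that we obtain in \eqref{osc} is small. We do not decide the case of sticky spheres, nor that of continuous radial potentials, and we do not consider positive temperatures.
\end{remark}

\section{An auxiliary model}\label{model}

We fix $q=2^{11}$ and $M=2q$. The only free parameter is $\lambda=2^\kappa$, with $\kappa\ge7$ an integer that will be chosen in Section \ref{minima}.

\subsection{Local rules}

A {\em letter} consists of a {\em label} $\ell\in\ZZ_6$, a {\em counter} $t\in[64,4\lambda]$ and, for each $i\in\ZZ_6$, two {\em strands} $(u_i,\alpha_i)$ and $(p_i,\beta_i)$ in $\ZZ_q\times[-M,M]$. The first entry of a strand is its {\em colour} and the second its {\em velocity}. The two strands of index $i$ form the {\em clock} $i$, which is said to {\em run} if $\ell\ne i$.

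A planar {\em configuration} $\sigma$ assigns a letter to each site of a finite set $\Omega\subset\ZZ^2$. A strand with velocity $v$ at $(x,y)$ {\em sends} this site to $(x+v,y+1)$.

\begin{definition}[defects]
A site $(x,y)\in\Omega$ is a {\em defect} if at least one of the following rules fails there.

(R1) If $(x+1,y)\in\Omega$, then it has the same label as $(x,y)$.

(R2) If the clock $i$ runs, then $\alpha_i=0$, $\beta_i=-1$, and $p_i-u_i$ is congruent modulo $q$ to an integer in $[2^{r-1},2^r]$, where $r\in[1,5]$ and $r\equiv\ell-i$ modulo $6$.

(R3) If a strand sends $(x,y)$ to a site of $\Omega$, then this strand has the same colour at both sites, and sends no other site to the latter.

(R4) If $(x,y-1)\notin\Omega$, then $t=64$. If $(x,y+1)\in\Omega$, then its counter is $\min\{t+1,4\lambda\}$. If $t<4\lambda$, then $\ell\equiv\lfloor\log_2t\rfloor$.

(R5) If $(x,y+1)\notin\Omega$, then $\ell=0$.
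\end{definition}

For a configuration on a finite set $\Omega\subset\ZZ^d$, defects are defined separately in each plane parallel to ${\bf e}_1$ and ${\bf e}_2$, and ${\rm def}(\sigma)$ is their number. We call ${\bf e}_2$ {\em vertical}. Let $n_j$ be the number of lines parallel to ${\bf e}_j$ that meet $\Omega$, and let $R_j\ge n_j$ be the number of maximal runs of consecutive sites of $\Omega$ on these lines. The energy of $\sigma$ is
\begin{equation}\label{F}
F(\sigma)=\sum_{j=1}^dw_jR_j+{\rm def}(\sigma),\qquad w_1=\lambda,\quad w_2=\dots=w_d=1.
\end{equation}

\subsection{Configurations without defects}

\begin{proposition}\label{perfect}
Let $s\ge1$ and $H_s=2^{6s+1}-64$. Every box of $\ZZ^d$ with $H_s$ sites in the vertical direction carries a configuration without defects.
\end{proposition}

\begin{proof}
It suffices to treat $d=2$. We define letters on $\ZZ\times[64,2^{6s+1}-1]$ and then restrict them to a finite interval of abscissas. On the {\em layer} $2^k\le y<2^{k+1}$ we set $\ell\equiv k$ and $t=\min\{y,4\lambda\}$. This gives (R1), (R4) and (R5).

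If $i\not\equiv k$, let $r\in[1,5]$ with $r\equiv k-i$, let $w=2^{k-r+1}$, and set
\begin{equation}\label{stripes}
u_i=\lfloor x/w\rfloor,\qquad p_i=\lfloor (x+y)/w\rfloor\pmod q,\qquad \alpha_i=0,\quad\beta_i=-1.
\end{equation}
Since $2^{r-1}\le y/w<2^r$, rule (R2) holds. The width $w$ does not change during the five consecutive layers in which the clock runs, so that (R3) holds within them.

If $i\equiv k$, we prescribe the colours by \eqref{stripes} with $w=2^{k-5}$ on the row $2^k$, and with $w=2^{k+1}$ on the row $2^{k+1}$. It remains to connect these two rows. Divide $\ZZ$ into blocks of length $n=q2^{k+1}=M2^k$. In each block all colours are equally frequent on both rows, so that for each strand the two colourings differ by a permutation of the block. By the odd-even transposition sort \cite[Section 5.3.4]{Knu}, this is a product of $n$ permutations, each of which exchanges disjoint pairs of neighbours. Grouping them $M$ at a time, we obtain $2^k$ permutations with displacements at most $M$. They define velocities and colours on the layer which satisfy (R3).
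\end{proof}

\section{A rigidity result for the heights}\label{rigidity}

Throughout this section $d=2$. The highest site of $\Omega$ with a given abscissa is called a {\em top}. A site $(x,y)\in\Omega$ is an {\em obstacle} if it is a defect, or if one of $(x\pm1,y)$ is not in $\Omega$, or if $(x,y+1)\notin\Omega$ although $(x,y)$ is not a top. Their number satisfies
\begin{equation}\label{obs}
{\rm obs}(\sigma)\le{\rm def}(\sigma)+2R_1+(R_2-n_2).
\end{equation}
We let $m(x)$ be the number of sites with abscissa $x$, and set
$$\omega(m)=\min\big\{1,\dist(\log_2m,\,6\ZZ+[0,1])\big\},$$
where $[0,1]$ is the real interval.

\begin{theorem}\label{heights}
Every planar configuration satisfies
$$\sum_{x:\ m(x)\ge4\lambda}\omega(m(x))\le C\Big({\rm obs}(\sigma)+\frac{n_2}\lambda\Big).$$
\end{theorem}

The proof is given at the end of the section, after the analysis of a single column. Fix an abscissa which carries no obstacles and has $m\ge4\lambda$ sites. These are consecutive, and after a translation they form the set $\{0\}\times[64,T]$, with $T=m+63$. Define $K\ge\kappa$ by $5\cdot2^{K-1}\le T<5\cdot2^K$. For $\kappa\le k\le K$ set
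$$
I_k=[-10\cdot2^k,10\cdot2^k],\qquad B_k=I_k\times[2^{k-1},6\cdot2^k],\qquad D_k=1+\#\{\hbox{obstacles in }B_k\}.
$$

\begin{definition}[clean rows and transitions]
A row $y$ with $2^{k-1}\le y\le\min\{T,6\cdot2^k\}$ is {\em $k$-clean} if $I_k\times\{y\}$ contains no obstacles. In this case $I_k\times\{y\}\subset\Omega$, and by (R1) its sites have a common label, called the label of the row. A {\em $k$-transition to $j$} is a $k$-clean row with label $j$ such that the preceding $k$-clean row has label $j-1$.
\end{definition}

Note that any $D_k$ consecutive rows of $B_k$ include one without obstacles.

\subsection{The estimate at a single scale}

The following key lemma shows that two consecutive transitions determine the position of the next one.

\begin{lemma}\label{onescale}
There is an absolute constant $\e_0>0$ with the following property. Let $\kappa\le k\le K$ and $D=D_k\le\e_02^k$. Let $a$ and $b$ be $k$-transitions to $k$ and $k+1$, respectively, with
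\begin{equation}\label{near}
|a-2^k|\le 2^k/100,\qquad |b-2^{k+1}|\le2^k/100,
\end{equation}
and assume that the $k$-clean rows in $[a,b]$ have labels in $\{k-1,k,k+1\}$. Set $h=b-a$ and $c=a-h$. Then for every $k$-clean row $y\in[a,5\cdot2^k]$ there is $j\in[-1,2]$ such that the row has label $k+j$ and
\begin{equation}\label{predict}
2^jh-CD\le y-c\le2^{j+1}h+CD.
\end{equation}
If $k=K$, then \eqref{predict} also holds for $y=T$ and some $j\in[-1,2]$ with $k+j\equiv0$ modulo $6$.
\end{lemma}

\begin{proof}
We write clean for $k$-clean, and let $a^-$ and $b^-$ be the clean rows preceding $a$ and $b$, so that $a-a^-\le D$ and $b-b^-\le D$. We use the two clocks $i\equiv k-\nu$ with $\nu\in\{2,3\}$. Both run at the labels $k-1,\dots,k+2$, and hence on all clean rows of $[a^-,b]$. In the first three steps we fix one of them and set $n=2^{\nu-1}$. By (R2), at a site with label $k+j$ which is not a defect we have
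\begin{equation}\label{range}
p_i-u_i\in[2^jn,2^{j+1}n]\subset[1,32]\pmod q\qquad\hbox{if }1-\nu\le j\le5-\nu.
\end{equation}

{\em Step 1: wires.} For $x\in[-2h,7h]$, the {\em $u$-wire} $x$ is the path which starts at $(x,a^-)$ and follows the first strand of the clock. For $z\in[-h,8h]$, the {\em $p$-wire} $z$ starts at $(z-a^-,a^-)$ and follows the second strand. A wire stops at a site if this is an obstacle or is sent outside $\Omega$. By (R3), each wire has constant colour and wires of the same kind are disjoint.

We follow the wires up to the row $\min\{T,5\cdot2^k\}+D$, and only as long as the clock runs on the clean rows that they cross. On these rows their velocities are $0$ and $-1$, and at most $2D$ other rows are crossed. Hence their abscissas on the row $y$ are
\begin{equation}\label{drift}
x+O(D)\qquad\hbox{and}\qquad z-y+O(D),
\end{equation}
respectively. If $\e_0$ is small, they therefore stay in $[-9\cdot2^k,9\cdot2^k]$.

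If a wire stops at a site which is neither an obstacle nor a top, then the site above is in $\Omega$, and the next row contains an obstacle within horizontal distance $M$. Thus, with $O(D)$ exceptions, wires may only stop at tops which are not obstacles. No top with abscissa in $I_k$ lies strictly below a clean row. Consequently, each clean row under consideration is reached by all but $O(D)$ wires.

{\em Step 2: lifting the colours to integers.} Let the $u$-wire $x$ reach the row $b$. We claim that all but $O(D)$ of the $p$-wires $z\in[x+a,x+b)$ meet it on a clean row. We may assume that the wire $z$ reaches the row $b$ and that $z<x+b-CD$. The difference $g(y)$ between the abscissas of the $p$-wire and of the $u$-wire then satisfies $g(a^-)\ge0>g(b)$, so that $g(y)\ge0>g(y+1)$ for some $y$. If $y$ is clean, then $g(y+1)=g(y)-1$ and $g(y)=0$. Otherwise $0\le g(y)<2M$, which on a given row happens for at most $2M$ wires. This proves the claim.

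Now choose $u$-wires $x_0,\dots,x_{14}$ which reach the row $b$ and satisfy $|x_r+a-(r-1)h/2|\le h/20$. The intervals $[x_r+a,x_r+b)$ cover $[0,7h]$, and two consecutive ones share at least $h/3$ points. By the claim and \eqref{range}, the colours of $x_r$ and $x_{r+1}$ are at distance at most $31$ in $\ZZ_q$. It follows that all but $O(D)$ of the $p$-wires $z\in[0,7h]$ have colour within distance $500$ of the colour $\chi_0$ of $x_0$. We call these wires {\em regular}.

The {\em lift} of a colour $\chi$ is the representative of $\chi-\chi_0$ in $(-q/2,q/2]$. Let $U(x)$ and $P(z)$ be the lifted colours of the wires. Since $532<q/2$, at the sites of a regular wire \eqref{range} holds for the difference of the lifts, without reduction modulo $q$.

{\em Step 3: reading the clock.} For $l\ge0$, $y\ge a^-$ and $y+l\le7h$ set
$$\Phi(l,y)=\sum_{0\le x<l}\big(P(x+y)-U(x)\big),$$
and note that $|\Phi(l,y+1)-\Phi(l,y)|\le q$.

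Let $y\le5\cdot2^k$ be a clean row with label $k+j$, where $1-\nu\le j\le5-\nu$, and suppose that the clock runs on all clean rows of $[a^-,y]$. By \eqref{drift} and disjointness, all but $O(D)$ of the $u$-wires $x\in[0,l)$ occupy distinct sites of $[0,l)\times\{y\}$. The same holds for the $p$-wires $z\in[y,y+l)$, of which all but $O(D)$ are regular. Summing \eqref{range} over the sites occupied by both a $u$-wire and a regular $p$-wire of these families, we get
\begin{equation}\label{sum}
2^jnl-CD\le\Phi(l,y)\le2^{j+1}nl+CD.
\end{equation}
We use the upper bound at $a^-$ and $b^-$ (with $j=-1$ and $j=0$), and the lower bound at $a$ and $b$ (with $j=0$ and $j=1$). If $b+l\le7h$, this gives
$$\Phi(l,a)=nl+O(D),\qquad\Phi(l,b)=2nl+O(D).$$
Since $b=a+h$, rearranging the sums yields $\Phi(h,y)-\Phi(h,a)=\Phi(y-a,b)-\Phi(y-a,a)$. Therefore
\begin{equation}\label{affine}
\Phi(h,y)=n(y-c)+O(D)\qquad\hbox{for all }y\in[a,5\cdot2^k].
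\end{equation}

{\em Step 4: the labels of the clean rows.} We argue by induction on the clean rows $y\in[a,5\cdot2^k]$, assuming that both clocks run on all clean rows of $[a^-,y)$. At least one of them runs on the row $y$. For this clock, \eqref{sum} with $l=h$ and \eqref{affine} give \eqref{predict}. By \eqref{near} we have $h\le y-c\le6h$, so that $j\in[-1,2]$ if $\e_0$ is small. Hence both clocks run on the row $y$, and the induction continues.

{\em Step 5: the top.} Let $k=K$. There is a clean row in $(T-D,T]$, and there is $y\in(T,T+D]$ such that $I_k\times\{y\}$ contains no obstacles. Since $(0,y)\notin\Omega$, the latter set does not meet $\Omega$, and all wires stop below it. By Steps 1 and 4, for both clocks all but $O(D)$ wires stop at tops which are not obstacles and have ordinate $T+O(D)$. By (R5) these tops have label $0$.

Choose a clock that runs at this label. Each abscissa has at most one top. Hence, by \eqref{drift}, for all but $O(D)$ abscissas in $[0,h)$ the top is not an obstacle and is reached both by a $u$-wire $x\in[0,h)$ and by a regular $p$-wire $z\in[T,T+h)$. Summing \eqref{range} over these tops, we obtain \eqref{sum} with $l=h$, $y=T$ and $k+j\equiv0$. We conclude by \eqref{affine} as in Step 4.
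\end{proof}

\subsection{Iteration over the scales}

\begin{proposition}\label{column}
If $\theta=\sum_{k=\kappa}^K2^{-k}D_k$, then $\omega(m)\le C\theta$.
\end{proposition}

\begin{proof}
Since $\omega\le1$, we may assume that $\theta$ is smaller than any given absolute constant. We construct rows $a_k,b_k$ satisfying the hypotheses of Lemma \ref{onescale}, and let $h_k,c_k$ be the corresponding quantities. By (R4), the label of $(0,y)$ is $\lfloor\log_2y\rfloor$ for $y<2^{\kappa+2}$. We may then take as $a_\kappa$ and $b_\kappa$ the first $\kappa$-clean rows not below $2^\kappa$ and $2^{\kappa+1}$, respectively. We have $h_\kappa=2^\kappa+O(D_\kappa)$ and $c_\kappa=O(D_\kappa)$.

Suppose that $a_k,b_k$ are given and $k<K$, so that $T\ge5\cdot2^k$. The $(k+1)$-clean rows in $[3\cdot2^{k-1},5\cdot2^k]$ are $k$-clean, and \eqref{predict} applies to them. Those within distance $CD_k$ of $c_k+2h_k$ have $j\in\{0,1\}$, and those within distance $CD_k$ of $c_k+4h_k$ have $j\in\{1,2\}$. Those below, between and above these two zones have $j=0$, $1$ and $2$, respectively.

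Let $a_{k+1}$ be the first of these rows with $j=1$, and $b_{k+1}$ the first with $j=2$. They are $(k+1)$-transitions to $k+1$ and $k+2$, and the $(k+1)$-clean rows between them have labels in $\{k,k+1,k+2\}$. They lie within $O(D_k+D_{k+1})$ of $c_k+2h_k$ and $c_k+4h_k$, so that
$$h_{k+1}=2h_k+O(D_k+D_{k+1}),\qquad c_{k+1}=c_k+O(D_k+D_{k+1}).$$
Summing these relations we obtain, at every stage,
\begin{equation}\label{accum}
|2^{-k}h_k-1|+2^{-k}|c_k|\le C\theta.
\end{equation}
This ensures \eqref{near}, and the construction reaches $k=K$. By the last assertion of Lemma \ref{onescale} and \eqref{accum}, $\log_2T$ is within distance $C\theta$ of $6\ZZ+[0,1]$. Finally, $|\log_2T-\log_2m|\le C/\lambda\le C\theta$.
\end{proof}

\subsection{Proof of Theorem \ref{heights}}

\begin{proof}
Call an abscissa $x$ {\em good} if for every integer $r\ge0$ the strip $[x-r,x+r]\times\ZZ$ contains at most $(2r+1)/100$ obstacles. By the Hardy--Littlewood inequality on $\ZZ$, at most $C\,{\rm obs}(\sigma)$ abscissas are not good. We may then restrict the sum to the good abscissas with $m(x)\ge4\lambda$. These carry no obstacles, so that Proposition \ref{column} applies. We denote by $\theta(x)$ and $B_k(x)$ the corresponding sums and boxes, the latter in the original coordinates.

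We claim that $B_k(x)\cap B_{k'}(x')=\emptyset$ if $k'\le k-6$. Otherwise $|x-x'|\le11\cdot2^k$, and the lowest site of abscissa $x'$ is higher than that of abscissa $x$ by at least $2^{k-1}-6\cdot2^{k'}>2^{k-2}$. Each of the lowest $2^{k-2}$ rows of the column $x$ is then vacant at $x'$, and so contains an obstacle between $x$ and $x'$. Since $2^{k-2}>(22\cdot2^k+1)/100$, this contradicts the fact that $x$ is good.

Hence a given obstacle belongs to boxes $B_k(x)$ for at most six values of $k$, and for each of them for at most $21\cdot2^k$ values of $x$. We conclude that
$$\sum_x\theta(x)\le126\,{\rm obs}(\sigma)+2n_2/\lambda,$$
which proves the theorem.
\end{proof}

\section{Minimum problems for the auxiliary model}\label{minima}

Let now $d\ge2$. For a configuration $\sigma$ with $N$ sites we set
$$L=(N/\lambda)^{1/d},\qquad W=N/L=\lambda^{1/d}N^{\frac{d-1}d},\qquad\Delta(\sigma)=F(\sigma)-dW.$$
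Sums over lines run over the lines which meet $\Omega$, and $m$ is the number of sites of $\Omega$ on the line. We first record the isoperimetric inequality with a remainder, through its usual entropy proof (see \cite{Han,EFKY}). Let $G(\tau)=\tau\log\tau-\tau+1\ge0$.

\begin{proposition}\label{iso}
Every configuration satisfies
\begin{equation}\label{isoineq}
\Delta(\sigma)\ge\sum_{j=1}^dw_j\Big(R_j-n_j+\sum_{{\rm lines}\,\parallel\,{\bf e}_j}G\Big(\frac m{w_jL}\Big)\Big)+{\rm def}(\sigma)\ge0.
\end{equation}
If $\Delta(\sigma)=0$, then $\Omega$ is a box with sides $w_1L,\dots,w_dL$.
\end{proposition}

\begin{proof}
Let $Z$ be uniformly distributed on $\Omega$. The entropy of $Z_j$ conditioned on all the other coordinates is $N^{-1}\sum_{{\rm lines}\,\parallel\,{\bf e}_j}m\log m$. By the chain rule, the sum of these $d$ entropies is at most $\log N=\sum_j\log(w_jL)$, with equality only if the coordinates are independent. Since
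$$w_j\sum_{{\rm lines}\,\parallel\,{\bf e}_j}G\Big(\frac m{w_jL}\Big)=w_jn_j-W+\frac1L\sum_{{\rm lines}\,\parallel\,{\bf e}_j}m\log\frac m{w_jL},$$
summing over $j$ we get \eqref{isoineq}. If $\Delta(\sigma)=0$, then $\Omega$ is a product set and each line parallel to ${\bf e}_j$ that meets it does so in a single run of $w_jL$ sites.
\end{proof}

We now sum Theorem \ref{heights} over the planes parallel to ${\bf e}_1$ and ${\bf e}_2$, and use \eqref{obs}. By \eqref{isoineq} we have ${\rm def}(\sigma)+R_2-n_2\le\Delta(\sigma)$, while $2R_1+n_2/\lambda\le2F(\sigma)/\lambda$. Hence there is an absolute constant $C_0\ge1$ such that
\begin{equation}\label{global}
\sum_{{\rm vertical\ lines},\ m\ge4\lambda}\omega(m)\le C_0\Big(\Delta(\sigma)+\frac{dW}\lambda\Big).
\end{equation}
From now on we fix
$$\eta=\frac1{40C_0},\qquad\lambda=2^\kappa\ge\frac d{\eta^2}.$$
Let $N_s$ and $N'_s$ be the cardinalities of the boxes with sides
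\begin{equation}\label{boxes}
(\lambda H_s,H_s,\dots,H_s)\quad\hbox{and}\quad
\big(\lfloor(1+\eta)^2\lambda H_s\rfloor,\,H_s,\,\lfloor(1+\eta)H_s\rfloor,\dots,\lfloor(1+\eta)H_s\rfloor\big).
\end{equation}
By Proposition \ref{perfect} both carry configurations without defects. For the first one $\Delta=0$. For the second one $L=(1+\eta+o(1))2^{6s+1}$ as $s\to\infty$, and for large $s$
\begin{equation}\label{upper}
\Delta=\Big(\frac1{1+\eta}+(1+\eta)-2+o(1)\Big)W\le\eta^2W.
\end{equation}

\begin{proposition}\label{gap}
For large $s$, every configuration with $N'_s$ sites satisfies $\Delta(\sigma)\ge\eta^2W/20$. If in addition at least $W/4$ vertical lines satisfy $|m-L|\le\eta L/2$, then $\Delta(\sigma)\ge2\eta^2W$.
\end{proposition}

\begin{proof}
If $|m-L|\le\eta L/2$, then $(1+\eta)(1-\eta/2)-o(1)\le m/2^{6s+1}\le2$, so that $\omega(m)\ge\eta/2$ and $m\ge4\lambda$ for large $s$. If there are at least $W/4$ such lines, \eqref{global} gives
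$$\Delta(\sigma)\ge\frac{\eta W}{8C_0}-\frac{dW}\lambda\ge2\eta^2W.$$
Otherwise, the sum of $m/L$ over the remaining vertical lines is at least $W/2$. Since $G(\tau)\ge\eta^2\tau/10$ for $|\tau-1|\ge\eta/2$, \eqref{isoineq} gives $\Delta(\sigma)\ge\eta^2W/20$.
\end{proof}

\section{Application to identical particles}\label{identical}

We first express the rules by a pair interaction between several species. We then record the species of a particle in a small displacement from its site.

\subsection{Reduction to pair interactions}\label{reduction}

Let $Q=[-2M,2M]^d\subset\ZZ^d$. Whether the origin is a defect depends only on the restriction of the configuration to $Q$. A {\em pattern} $\pi$ is a configuration on a subset of $Q$ in which the origin is occupied and is not a defect, and in which the number $\nu(\pi)$ of the other sites is at least $2d$. Set
$$\Gamma=\#Q+d\lambda+2,\qquad e=-\Gamma-\sum_jw_j,\qquad r_0=(d+1)(2Md+1)+\tfrac12,$$
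and fix an integer $\rho>3r_0$. A {\em species} is a pair $a=(\pi_a,\xi_a)$ of a pattern and an element of $\ZZ_\rho^d$. For $z\in Q\setminus\{0\}$ define
$$
\psi_{ab}(z)=\begin{cases}-\Gamma/\nu(\pi_a)&\hbox{if }\pi_a(z)=\pi_b(0),\\ 1&\hbox{if $z$ is vacant in }\pi_a,\\ 0&\hbox{otherwise,}\end{cases}
\qquad
\varphi_{ab}(z)=\psi_{ab}(z)+\psi_{ba}(-z)-\sum_jw_j{\bf 1}_{\{z=\pm{\bf e}_j\}},
$$
and set $\varphi_{ab}(z)=0$ for $z\notin Q$.

A {\em mixture} assigns to each $x$ in a finite set $\Omega\subset\ZZ^d$ a species $a(x)$ with $\xi_{a(x)}\equiv x$ modulo $\rho$. Its energy $\mathcal H$ is the sum of $\varphi_{a(x)a(x')}(x'-x)$ over the unordered pairs of sites, and its underlying configuration is $\sigma(x)=\pi_{a(x)}(0)$. For fixed $x$, the sum of $\psi_{a(x)a(x')}(x'-x)$ over $x'$ equals $-\Gamma$ if $\pi_{a(x)}$ is the actual pattern of $\sigma$ around $x$, and is at least $-\Gamma+1$ otherwise. Moreover, there are $N-R_j$ pairs of neighbours in the direction ${\bf e}_j$. Hence
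\begin{equation}\label{mixture}
\mathcal H\ge eN+F(\sigma).
\end{equation}
For large $s$, equality is attained on the two boxes \eqref{boxes}, by giving each site its actual pattern.

The letter with $\ell=0$, $t=4\lambda$, $\alpha_i=0$, $\beta_i=-1$ and colours satisfying (R2), repeated on all of $Q$, is a pattern. Using it at all sites of an approximate cube we obtain, for every $N$, a mixture with
\begin{equation}\label{crude}
\mathcal H\le eN+C_{d,\lambda}N^{\frac{d-1}d}.
\end{equation}

We call a pair $(a,b)$ {\em compatible} if $\xi_b-\xi_a$ has a representative $z_{ab}\in\ZZ^d$ with $0<|z_{ab}|<r_0$. This representative is unique. In the next two subsections we choose vectors $\delta_a\in\rr^d$ with $|\delta_a|<1/4$. They will be so small that, for $z\in\ZZ^d$, we have $|z+\delta_b-\delta_a|<r_0$ if and only if $|z|<r_0$. For compatible pairs we set
$$v_{ab}=z_{ab}+\delta_b-\delta_a.$$
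The interaction $J$ will equal $\varphi_{ab}(z_{ab})$ at $v_{ab}$ (in the radial case, at distance $|v_{ab}|$), and will vanish at distances at least $r_0$. All other pairs of particles closer than $r_0$ are called {\em forbidden}, and will not occur in minimizers. Placing particles at the points $x+\delta_{a(x)}$ turns a mixture into a set without forbidden pairs and with the same energy.

Conversely, consider a set without forbidden pairs. A {\em bond} is a pair of particles corresponding to some $v_{ab}$ with $z_{ab}\in Q$, and a {\em cluster} is a connected component of the graph of bonds. Different clusters do not interact. By the choice of $r_0$, a connected set of at most $d+2$ particles has diameter less than $r_0$.

\begin{definition}[standard clusters]
A cluster is {\em standard} if there are an orthogonal map $A$ and species $a(p)$ such that, for all its bonds,
\begin{equation}\label{decode}
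A(p'-p)=v_{a(p)a(p')}.
\end{equation}
\end{definition}

A standard cluster is congruent to the set obtained from a mixture. Indeed, by connectedness, after a translation all the points $x(p)=Ap-\delta_{a(p)}$ belong to $\ZZ^d$ and are congruent to $\xi_{a(p)}$. They are distinct, since pairs at distance less than $1/2$ are forbidden. The energy of the cluster is that of this mixture, provided that $A=\pm I$ or that the interaction is radial.

\subsection{Lattice gases}

\begin{proof}[Proof of Theorem {\rm\ref{main-lattice}}]
Number the species by positive integers and set $\delta_a=7^a{\bf e}_1/\Lambda$, with $\Lambda$ a large integer. Then a combination of the $\delta_a$ with integer coefficients in $[-3,3]$ belongs to $\ZZ^d$ only if all coefficients vanish. We work on the lattice $\Lambda^{-1}\ZZ^d$, which is equivalent up to scaling. The vectors $v_{ab}$ are distinct and $v_{ba}=-v_{ab}$, so that $J$ is well defined and even. On forbidden pairs we give $J$ a constant value larger than $\sum_{(a,b)}|\varphi_{ab}(z_{ab})|$. A particle belonging to a forbidden pair then has positive total interaction and can be moved far away with a gain. Hence minimizers have no forbidden pairs.

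{\em Step 1: every cluster is standard with $A=\pm I$.} This is clear for at most two particles. Let $\{p,p',p''\}$ be a connected triple, with $p'-p=v_{ab}$ and $p''-p'=v_{cf}$. Since $p''-p$ is also of this form, exactly one of the equalities $b=c$ and $a=f$ holds. In the first case \eqref{decode} holds for the three pairs with $A=I$ and species $(a,b,f)$. In the second it holds with $A=-I$ and species $(b,a,c)$. Thus each connected triple has a unique sign.

Let two connected triples $\{p,p',r\}$ and $\{p,p',r'\}$ have signs $+$ and $-$, respectively. If $p'-p=v_{ab}$, then $r-p=v_{ac}$ and $r'-p=v_{fb}$ with $c,f\notin\{a,b\}$. Hence $r-r'\equiv\delta_c+\delta_f-\delta_a-\delta_b$ modulo $\ZZ^d$, and $\{r,r'\}$ is forbidden, a contradiction. By connectedness, all connected triples of a cluster have the same sign. Given the sign, each bond determines the species of its endpoints, and adjacent bonds give the same species to their common endpoint. This proves the claim.

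{\em Step 2: the energy.} Given a minimizer, translate the configurations underlying its clusters so that they are far apart and no coordinate line meets two of them. By \eqref{mixture}, their union $\sigma$ satisfies
\begin{equation}\label{compare}
F(\sigma)\le E(N)-eN.
\end{equation}
By Proposition \ref{iso} and \eqref{crude} we get $e_\infty=e$ and $dW\le S(N)\le C_{d,\lambda}N^{(d-1)/d}$. By the boxes \eqref{boxes}, \eqref{upper} and Proposition \ref{gap}, for large $s$ we have
\begin{equation}\label{twoseq}
S(N)=dW\quad\hbox{if }N=N_s,\qquad
\Big(d+\frac{\eta^2}{20}\Big)W\le S(N)\le(d+\eta^2)W\quad\hbox{if }N=N'_s.
\end{equation}
Since $W=\lambda^{1/d}N^{(d-1)/d}$, this proves \eqref{osc}.

{\em Step 3: the shape.} If the largest cluster of a minimizer has $N^\circ$ particles, then Proposition \ref{iso}, applied to each cluster, gives
\begin{equation}\label{largest}
S(N)\ge dW\,(N/N^\circ)^{1/d}.
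\end{equation}
Suppose that the measures \eqref{muN} converge to a probability measure $\mu$. For $N=N_s$, by \eqref{twoseq}, \eqref{largest} and Proposition \ref{iso}, a minimizer is a single cluster whose configuration is a box with sides $w_jL$. Hence $\mu$ is the uniform measure on a coordinate box with sides $w_j\lambda^{-1/d}$.

For $N=N'_s$, \eqref{twoseq} and \eqref{largest} give $N^\circ\ge(1-\eta^2)N$. Since $A=\pm I$ and $\mu_N$ converges to $\mu$, all but $o(N)$ sites of the configuration of the largest cluster lie in a box with sides $(1+o(1))w_jL$. Summing over the $(1+o(1))W$ vertical lines through this box, and counting only the sites of that cluster, we get $\sum|m-L|\le(\eta^2+o(1))N$. Hence at most $(2\eta+o(1))W$ of these lines have $|m-L|>\eta L/2$. The second part of Proposition \ref{gap} and \eqref{compare} then give $S(N)\ge(d+2\eta^2)W$, which contradicts \eqref{twoseq}.
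\end{proof}

\subsection{Radial potentials}

In the radial case the species have to be recovered from distances alone. We proceed by unlabelled trilateration (cf.~\cite{GGTZ}), using the following result.

\begin{theorem}[Boutin and Kemper \cite{BKe}]\label{BKthm}
If $n\ge d+2$, there is a non-zero polynomial $f$ on $(\rr^d)^n$ with the following property. If $f(p_1,\dots,p_n)\ne0$, then any $n$ points of $\rr^d$ with the same multiset of mutual distances as $p_1,\dots,p_n$ are congruent to them, up to a permutation.
\end{theorem}

\begin{proof}[Proof of Theorem {\rm\ref{main-radial}}]
If $a_0,\dots,a_{d+1}$ are pairwise compatible species, then $z_{ab}+z_{bc}=z_{ac}$ for any three of them, since $\rho>3r_0$. Hence, setting $z_{aa}=0$, the differences of the points
\begin{equation}\label{modelpoints}
z_{a_0a_r}+\delta_{a_r},\qquad 0\le r\le d+1,
\end{equation}
are the vectors $v_{ab}$. We choose small $\delta_a$ whose coordinates are algebraically independent over $\mathbb Q$, and such that the polynomial of Theorem \ref{BKthm} does not vanish on any of the finitely many tuples \eqref{modelpoints}. The number $|v_{ab}|$ then determines the unordered pair $\{a,b\}$. We set $V(|v_{ab}|)=\varphi_{ab}(z_{ab})$, $V=+\infty$ elsewhere on $[0,r_0)$, and $V=0$ on $[r_0,+\infty)$. The minimum in \eqref{EN} is attained, since $V$ takes finitely many values, and minimizers have no forbidden pairs.

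{\em Step 1: connected sets of $d+2$ particles.} The mutual distances in such a set determine a graph $\mathcal G$ on the species, with at most $\binom{d+2}2$ edges. Their Cayley--Menger determinant vanishes. By algebraic independence, it vanishes identically as a polynomial in the $\delta_a$. So does its part of highest degree, which is the same determinant with each $|v_{ab}|^2$ replaced by $|\delta_b-\delta_a|^2$.

If $\mathcal G$ had a proper colouring with $d+1$ colours, we could evaluate this polynomial by placing the $\delta_a$ at the vertices of a regular simplex of side $1$ in $\rr^d$, according to their colours. We would obtain the Cayley--Menger determinant of a regular simplex with $d+2$ vertices, which is not zero. Hence $\mathcal G$ has no such colouring, and so contains a subgraph of minimum degree at least $d+1$. Counting edges, $\mathcal G$ is the complete graph on $d+2$ species and each of its edges occurs once. The particles thus have the same distances as a tuple \eqref{modelpoints}. By Theorem \ref{BKthm}, there are an orthogonal map $A$ and species $a(p)$ such that \eqref{decode} holds for all their pairs.

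{\em Step 2: clusters with at least $d+2$ particles are standard.} Let two connected sets of $d+2$ particles have $d+1\ge3$ particles in common. The species of a common particle $p$ is the common element of the pairs of species determined by $|p-p'|$ and $|p-p''|$, for two other common particles $p',p''$. It is therefore the same for both sets. The two orthogonal maps also coincide, since any $d+1$ of the points \eqref{modelpoints} are affinely independent.

In a connected graph, any two connected sets of $d+2$ vertices are joined by a chain of such sets in which one vertex changes at a time (one adds an adjacent vertex and removes a suitable leaf of a spanning tree). Moreover, every bond lies in such a set. The claim follows.

{\em Step 3: conclusion.} Each bond has energy at least $-\lambda-\Gamma/d$, because $\nu(\pi)\ge2d$. In a cluster with at most $d+1$ particles the energy per particle is therefore at least
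$$-\frac{d\lambda+\Gamma}2\ge e+\sum_jw_j+1.$$
An isolated site with any letter has $F\le\sum_jw_j+1$. We replace the particles of these small clusters by isolated sites, and the other clusters by their underlying configurations, all placed far apart. This gives a configuration satisfying \eqref{compare}. We then obtain \eqref{twoseq} and \eqref{osc} as in Step 2 of the previous proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AI} D. Aharonov and S. Irani. Translationally invariant constraint optimization problems. arXiv:2209.08731.

\bibitem{AFS} Y. Au Yeung, G. Friesecke and B. Schmidt. Minimizing atomic configurations of short range pair potentials in two dimensions: crystallization in the Wulff shape. {\em Calc. Var. Partial Differential Equations} 44 (2012).

\bibitem{BE} B. Barber and J. Erde. Isoperimetry in integer lattices. {\em Discrete Anal.} (2018).

\bibitem{BKh} K. Bezdek and M. A. Khan. Contact numbers for sphere packings. arXiv:1601.00145.

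\bibitem{BL} X. Blanc and M. Lewin. The crystallization conjecture: a review. {\em EMS Surv. Math. Sci.} 2 (2015), 255--306.

\bibitem{BKe} M. Boutin and G. Kemper. On reconstructing $n$-point configurations from the distribution of distances or areas. {\em Adv. in Appl. Math.} 32 (2004); Theorem 1.6 in arXiv:math/0304192.

\bibitem{BC} A. Braides and M. Cicalese. Interfaces, modulated phases and textures in lattice systems. {\em Arch. Ration. Mech. Anal.} 223 (2017).

\bibitem{CH} J.-R. Chazottes and M. Hochman. On the zero-temperature limit of Gibbs states. {\em Comm. Math. Phys.} 297 (2010).

\bibitem{CKL} M. Cicalese, L. Kreutz and G. P. Leonardi. Emergence of Wulff-crystals from atomistic systems on the FCC and HCP lattices. arXiv:2204.12892.

\bibitem{DP} G. Del Nin and M. Petrache. Continuum limits of discrete isoperimetric problems and Wulff shapes in lattices and quasicrystal tilings. arXiv:2101.11977.

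\bibitem{DRS} B. Durand, A. Romashchenko and A. Shen. Fixed-point tile sets and their applications. {\em J. Comput. System Sci.} 78 (2012).

\bibitem{EFKY} D. Ellis, E. Friedgut, G. Kindler and A. Yehudayoff. Geometric stability via information theory. {\em Discrete Anal.} (2016).

\bibitem{FKS} M. Friedrich, L. Kreutz and B. Schmidt. Emergence of rigid polycrystals from atomistic systems with Heitmann--Radin sticky disk energy. {\em Arch. Ration. Mech. Anal.} 240 (2021).

\bibitem{Gac} P. G\'acs. Reliable cellular automata with self-organization. {\em J. Stat. Phys.} 103 (2001).

\bibitem{GGTZ} I. Gkioulekas, S. J. Gortler, L. Theran and T. Zickler. Trilateration using unlabeled path or loop lengths. {\em Discrete Comput. Geom.} 71 (2024).

\bibitem{Han} T. S. Han. Nonnegative entropy measures of multivariate symmetric correlations. {\em Inform. and Control} 36 (1978).

\bibitem{Har} H. Harborth. L\"osung zu Problem 664A. {\em Elem. Math.} 29 (1974).

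\bibitem{HR} R. C. Heitmann and C. Radin. The ground state for sticky disks. {\em J. Stat. Phys.} 22 (1980).

\bibitem{Knu} D. E. Knuth. {\em The Art of Computer Programming, Vol. 3: Sorting and Searching}. Second edition, Addison-Wesley, 1998.

\bibitem{KZ} L. Kreutz and T. Ziereis. Emergence of rigid polycrystals from atomistic systems with general interactions. arXiv:2604.19239.

\bibitem{Rad} C. Radin. Tiling, periodicity, and crystals. {\em J. Math. Phys.} 26 (1985).

\bibitem{Rob} R. M. Robinson. Undecidability and nonperiodicity for tilings of the plane. {\em Invent. Math.} 12 (1971).

\bibitem{Ros} P. Rosakis. Continuum surface energy from a lattice model. arXiv:1201.0712.

\end{thebibliography}
\end{document}
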